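\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\Cov}{{\rm Cov}}

\begin{document}

\title{Counting critical points by energy and index without isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count, by energy and index, the critical points of a landscape made of
an arbitrary on-site potential and of Gaussian couplings acting on
overlapping groups of $n$ coordinates. The generating function of the mean
counts is a maximum over one real variable, up to an explicit error of
order $n^{-1/3}$ per coordinate that depends on neither the size nor the
geometry of the system. The isotropic field of Bray and Dean is a special
case. Gaussian on-site disorder removes their threshold energy. It also
makes the energy linear in the index, up to terms exponentially small in
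the inverse squared coupling, although their $3/2$ law is always recovered
as the index tends to zero.
\end{abstract}
\maketitle

Counting critical points is one of the few ways of describing a random
function of very many variables, and it is used for spin glasses,
supercooled liquids and cosmological landscapes alike. Bray and Dean
\cite{bd} obtained the mean number of critical points of an isotropic
Gaussian field at given energy and given index (the number of unstable
directions). Their result has been extended to confined fields
\cite{confined} and to spherical spin glasses \cite{spherical}. These
calculations use rotational invariance in configuration space, a symmetry
that systems with local degrees of freedom do not have. Two of the
predictions also differ from what is seen in glass formers. The index is
predicted to rise as the $3/2$ power of the energy above that of the
minima, whereas simulations give a linear rise \cite{num}. Minima are
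predicted to dominate below a sharp threshold, whereas localized unstable
modes persist at low energy \cite{cnb}. Bray and Dean suggested that the
first difference comes either from the Gaussian model or from a bias in
the numerical sampling. In this Letter we solve the counting problem for
an {\em arbitrary on-site potential} and for couplings of {\em large but
finite range}, with rigorous error bounds. The solution shows that a
linear law, with no threshold, already occurs in an interacting Gaussian
landscape with unbiased counting.

Let the $N$ coordinates $x_i$ be grouped into blocks $B$, which may
overlap. Each block contains $n$ sites and each site belongs to $m$
blocks. The energy is
\begin{equation}
\phi({\bf x})=\sum_{i=1}^N v_i(x_i)+\frac1{\sqrt m}\sum_B\phi_B({\bf x}_B),
\label{model}
\end{equation}
where the $\phi_B$ are independent smooth centered Gaussian fields with
\begin{equation}
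\av{\phi_B({\bf x}_B)\phi_B({\bf x}'_B)}
=nf\left(\frac{({\bf x}_B-{\bf x}'_B)^2}{2n}\right).
\end{equation}
We write $\kappa=-f'(0)>0$ and $J^2=f''(0)>0$. The $v_i$ are independent
copies of a smooth function $v$ on an open interval $\Lambda$, independent
of the $\phi_B$. The function $v$ may be deterministic or random, and need
not be Gaussian. Critical points are counted in $\Lambda^N$. The model of
Ref.~\cite{bd} has $v=0$ and a single block. Taking as blocks all cubes of
side $R$ in a periodic $d$-dimensional lattice gives a model of range $R$,
with $n=m=R^d$.

Earlier work without rotational invariance mostly concerns the total
number of critical points or the number of minima. It covers the elastic
line \cite{flrt}, and elastic manifolds and anisotropic wells when the
number of components is sent to infinity first \cite{elastic}. For a
$p$-spin field with a polynomial-type on-site potential, Chen, Lu and Sen
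\cite{cls} express the total count above a given energy as a supremum over
probability measures. The index has been included for a weak on-site
potential \cite{gersh}, and for several mean-field models through a
supersymmetric saddle-point ansatz \cite{kd}. We know of no previous
rigorous index-resolved result for a general $v$, or for overlapping
blocks uniformly in $N$. Our object is the generating function
\begin{equation}
Z(\beta,y)=\Big\langle\sum_{{\bf x}:\,\nabla\phi({\bf x})=0}
e^{-\beta\phi({\bf x})-\pi y\,{\cal I}({\bf x})}\Big\rangle ,
\end{equation}
where ${\cal I}$ is the index and $\beta$, $y$ are real.

We first reduce $Z$ to a matrix average. Call $\phi_c$ the second sum in
Eq.~(\ref{model}), including its prefactor, and $W$ its Hessian at a given
point. The gradient of $\phi_c$ has independent components of variance
$\kappa$ and is independent of $(\phi_c,W)$. Also
$\av{\phi_c^2}=Nf(0)$, $\av{\phi_cW_{ij}}=-\kappa\delta_{ij}$ and
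\begin{equation}
\av{W_{ij}W_{kl}}=\frac{J^2}{mn}\sum_{B\ni i,j,k,l}
(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).
\label{cov}
\end{equation}
The weight $e^{-\beta\phi_c}$ therefore produces a factor
$e^{N\beta^2f(0)/2}$ and shifts $W$ by $\beta\kappa$ times the identity.
Applying the Kac-Rice formula \cite{aw} at fixed $v_i$, and then averaging
over the $v_i$, we get
\begin{equation}
Z=\int\prod_{i=1}^N d\nu(a_i)\,\av{F(A+W)}.
\label{kr}
\end{equation}
Here $A={\rm diag}(a_i)$, $F(M)=|\det M|\,e^{-\pi y{\cal I}(M)}$, and the
measure $\nu$ is defined on test functions $h$ by
\begin{equation}
\int h\,d\nu=\frac{e^{\beta^2f(0)/2}}{\sqrt{2\pi\kappa}}\int_\Lambda dx\,
\av{e^{-\beta v-v'^2/2\kappa}\,h(v''+\beta\kappa)}.
\end{equation}
Our only further assumption is that $\int(1+|a|)\,d\nu(a)$ is finite for
the values of $\beta$ considered.

The modulus and the index can both be read from the logarithm of the
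determinant just off the real axis \cite{fyod,cgg}. We accordingly extend
$F$ to complex symmetric matrices with $\im M\ge0$, whose eigenvalues
$\lambda_j$ lie in the closed upper half-plane, by
\begin{equation}
F(M)=\prod_j|\lambda_j|\,e^{-y\arg\lambda_j},\qquad
0\le\arg\lambda_j\le\pi .
\end{equation}
This function is continuous and grows polynomially. For $\im M>0$ it is
smooth, with $\ln F=\re[(1+iy)\Tr\ln M]$. In that case we put $G=M^{-1}$
and $\rho=-\im G=G(\im M)G^\dagger\ge0$. Define
\begin{equation}
\gamma=\sqrt{1+y^2},\qquad \omega=(y+i)/\gamma ,
\end{equation}
and let $\partial_i$ be the derivative of $F(M+\omega\,{\rm diag}(r_j))$
with respect to the real variable $r_i$. Since $(1+iy)\omega=i\gamma$,
\begin{equation}
\partial_iF=q_iF,\qquad q_i=\gamma\rho_{ii}\ge0 .
\label{first}
\end{equation}
Next take a real vector ${\bf e}$ and write
${\bf e}^TG{\bf e}=c_1-ic_2$. The first two derivatives of $\ln F$ in the
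direction ${\bf e}{\bf e}^T$ are $c_1+yc_2$ and
$-(c_1^2-c_2^2+2yc_1c_2)$. The terms in $c_1$ cancel in the second
derivative of $F$, leaving
\begin{equation}
\partial_s^2F(M+s{\bf e}{\bf e}^T)\big|_{s=0}
=\gamma^2({\bf e}^T\rho\,{\bf e})^2F .
\label{rankone}
\end{equation}
Each block contributes to Eq.~(\ref{cov}) the second moments of
${\bf e}{\bf e}^T$, with ${\bf e}$ an isotropic Gaussian vector supported
on that block. Hence the operator
${\cal L}F=\frac12\av{\partial_s^2F(M+sW)}|_{s=0}$ is given by
\begin{equation}
{\cal L}F=\frac F2\sum_{i,j}S_{ij}\left(q_iq_j+2\gamma^2\rho_{ij}^2\right),
\label{gen}
\end{equation}
where $S_{ij}$ is $J^2/mn$ times the number of blocks containing both $i$
and $j$. In particular $0\le S_{ij}\le J^2/n$. Equations (\ref{first}) and
(\ref{gen}) are the heart of the calculation: the effect of $W$ is
quadratic in the same quantities $q_i$ that give the response to a shift
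along $\omega$. We can thus trade $W$ for such a shift, in the spirit of
the method of characteristics for deformed Wigner matrices \cite{char},
while keeping the weight $F$.

For the lower bound fix $r>0$ and consider
$Y(t)=\av{F(A+\sqrt t\,W+(1-t)r\omega)}$. Gaussian integration by parts
gives $Y'=\av{{\cal L}F-rF\sum_iq_i}$ for $0<t<1$. There are $Nm/n$
blocks, so the Cauchy-Schwarz inequality yields
\begin{equation}
\sum_{i,j}S_{ij}q_iq_j=\frac{J^2}{mn}\sum_B\Big(\sum_{i\in B}q_i\Big)^2
\ge\frac{J^2}N\Big(\sum_iq_i\Big)^2 .
\end{equation}
Completing the square gives $Y'\ge-(Nr^2/2J^2)Y$, and therefore
\begin{equation}
\av{F(A+W)}\ge e^{-Nr^2/2J^2}F(A+r\omega).
\label{lower}
\end{equation}
For diagonal $A$ the right-hand side factorizes. Thus
$Z\ge e^{N\Phi}$, where
\begin{eqnarray}
\Phi(\beta,y)&=&\max_{r\ge0}\left[\ln u(r)-\frac{r^2}{2J^2}\right],
\label{Phi}\\
u(r)&=&\int d\nu(a)\,|a+r\omega|\,e^{-y\arg(a+r\omega)} .
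\end{eqnarray}

For the upper bound we make the shift random and let it vary in space.
Attach to the blocks independent Brownian motions $\xi_B(t)$ of variance
$J^2t/mn$. The sums $\xi_i=\sum_{B\ni i}\xi_B$ then have covariance
$S_{ij}t$. Reflect each of them at a height $\delta>0$:
\begin{equation}
r_i(t)=\delta+\xi_i(t)-\min_{s\le t}\xi_i(s).
\end{equation}
Let $U(t,{\bf r})=\av{F(A+\sqrt{1-t}\,W+\omega\,{\rm diag}(r_i))}$, with
the average taken over $W$ only, so that
$\partial_tU=-\av{{\cal L}F}$. In the combination
$\frac12\sum S_{ij}\partial_i\partial_jF-{\cal L}F$ the terms $q_iq_j$
cancel. To bound the rest we use
$|\partial_i\partial_j\ln F|\le\gamma|G_{ij}|^2$ and
$\rho_{ij}^2\le|G_{ij}|^2$. When all $r_i\ge\delta$ we have
$\|G\|\le\gamma/\delta$, so $\sum|G_{ij}|^2\le N\gamma^2/\delta^2$. This
gives
\begin{equation}
\partial_tU+\frac12\sum_{i,j}S_{ij}\partial_i\partial_jU\ge-\Gamma U,
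\qquad\Gamma=\frac{3NJ^2\gamma^4}{2n\delta^2}.
\end{equation}
The reflection only pushes the $r_i$ upwards, and $\partial_iU\ge0$ by
Eq.~(\ref{first}). By It\^o's formula $e^{\Gamma t}U(t,{\bf r}(t))$ is
therefore a submartingale; all terms are integrable because $G$ is
bounded. Equation (\ref{first}) also shows that
$U(0,{\bf r}(0))\ge\av{F(A+W)}$. We conclude that
\begin{equation}
\av{F(A+W)}\le e^{\Gamma}\av{F(A+\omega\,{\rm diag}(r_i(1)))}_\xi .
\label{upper}
\end{equation}

Integrating over the $a_i$ gives
$Z\le e^\Gamma\av{\prod_iu(r_i(1))}_\xi$. We now use Finner's inequality
\cite{finner}: if nonnegative functions $h_i$ depend on independent random
elements, each element entering at most $n$ of the functions, then
$\av{\prod_ih_i}\le\prod_i\av{h_i^n}^{1/n}$. Here the independent elements
are the paths $\xi_B$. By L\'evy's theorem $r_i(1)-\delta$ is distributed
as the modulus of a centered Gaussian of variance $J^2/n$. It follows that
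\begin{equation}
\frac{\ln Z}N\le\frac\Gamma N+\frac1n
\ln\left[\frac{\sqrt n}J\int_0^\infty dr\,e^{nH(r)}\right],
\label{laplace}
\end{equation}
with $H(r)=\ln u(r)-r^2/2J^2+r\delta/J^2$. Choose
$\delta=\gamma Jn^{-1/3}$, so that $\Gamma/N=\frac32\gamma^2n^{-1/3}$. For
$r\le2\gamma J$ we have $H\le\Phi+2\gamma^2n^{-1/3}$. For the scalar
$w=a+r\omega$, Eq.~(\ref{first}) reads
$\partial_r\ln F=r/|w|^2\le\gamma^2/r$. Hence $H'\le-\gamma/2J$ for
$r\ge2\gamma J$, and the integral in Eq.~(\ref{laplace}) is at most
$4\gamma J\exp[n(\Phi+2\gamma^2n^{-1/3})]$. Finally
$\ln(4\gamma\sqrt n)\le\frac32\gamma^2n^{2/3}$. Collecting the terms, we
arrive at our main result:
\begin{equation}
0\le\frac1N\ln Z(\beta,y)-\Phi(\beta,y)\le\frac{5(1+y^2)}{n^{1/3}} .
\label{main}
\end{equation}
It holds for every $N$, $n$ and $m$, every arrangement of the blocks, and
every $f$ and $v$ as above. On a lattice one may therefore take the volume
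to infinity before the range, as in the Lebowitz-Penrose theory of fluids
\cite{lp}. Note also that Eqs.~(\ref{lower}) and (\ref{upper}) do not
require $A$ to be diagonal.

Let us see what Eq.~(\ref{main}) implies as $n\to\infty$. Write
$e^{N\Sigma(\alpha,\epsilon)}$ for the mean number of critical points with
${\cal I}/N$ and $\phi/N$ in small windows around $\alpha$ and $\epsilon$,
the windows being shrunk after the limit. Chernoff's bound gives
\begin{equation}
\Sigma(\alpha,\epsilon)\le\Phi(\beta,y)+\beta\epsilon+\pi y\alpha .
\label{legendre}
\end{equation}
Where $\Phi$ is differentiable, the weighted count concentrates at
$\epsilon=-\partial_\beta\Phi$ and $\pi\alpha=-\partial_y\Phi$
\cite{ellis}, and Eq.~(\ref{legendre}) is then an equality. This is the
case whenever the maximizer in Eq.~(\ref{Phi}) is unique and positive. Let
$\av{\cdot}_*$ be the normalized average with weight $F(w)\,d\nu(a)$, and
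put $\vartheta=\arg w$. Stationarity in $r$, and differentiation in $y$ at
fixed $r/\gamma$, give
\begin{equation}
J^2\av{|w|^{-2}}_*=1,\qquad
\pi\alpha=\av{\vartheta-\sin\vartheta\cos\vartheta}_* .
\label{saddle}
\end{equation}
Minima are included too. As $y\to\infty$, $Z$ decreases to their weighted
number, so by Eq.~(\ref{main}) its growth rate is
$\lim_{y\to\infty}\Phi$.

As a check, take $v=0$ and an interval of length $L$. Then $\nu$ is
concentrated at $a=\beta\kappa$, and for $|\beta|\kappa<J$ the unique
maximizer has $w=Je^{i\vartheta}$. With $Q=f(0)-\kappa^2/J^2$ we find
$\epsilon=-\beta Q-(2\kappa/J)\cos\vartheta$ and
\begin{equation}
\Sigma=\ln\frac{JL}{\sqrt{2\pi e\kappa}}-\cos^2\vartheta-\frac12\beta^2Q .
\end{equation}
This is the formula of Ref.~\cite{bd}, with mean Hessian eigenvalue
$2J\cos\vartheta$, and it now holds for any arrangement of large blocks.
The second equation in (\ref{saddle}) is the index relation of
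Ref.~\cite{bd}, averaged over sites.

From here on $v$ is a centered stationary Gaussian process on an interval
of length $L$, so that $\phi$ is itself a stationary Gaussian field. Put
$\sigma^2=\av{v''^2}>0$, $K=\kappa+\av{v'^2}$ and $C=f(0)+\av{v^2}$. Since
$v'$ is independent of $(v,v'')$ and $\av{vv''}=-\av{v'^2}$, we obtain
\begin{eqnarray}
\Phi&=&\ln\frac L{\sqrt{2\pi K}}+\frac12\beta^2C+\Psi(\beta K,y),\\
\Psi(\mu,y)&=&\max_{r\ge0}\left[\ln\av{F(a+r\omega)}-\frac{r^2}{2J^2}\right],
\end{eqnarray}
where $a$ is Gaussian with mean $\mu$ and variance $\sigma^2$. The
symmetry $\phi\to-\phi$ allows us to assume $y\ge0$.

The maximizer is unique whenever $\mu\ge0$. To see this let
$g=F/|w|^2$, so that $\partial_rF=rg$ and
$\av{|w|^{-2}}_*=\av g/\av F$. The function $g$ is homogeneous of degree
$-1$ in $(a,r)$, and so
\begin{equation}
\partial_a(ag)=-r\partial_rg=\frac{r(r+2a\,\re\omega)}{|w|^2}\,g .
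\label{homog}
\end{equation}
Thus $ag$ is negative for $a<0$, and positive and increasing for $a>0$.
The Gaussian density is a superposition of uniform densities on intervals
centered at $\mu$. On each of these $ag$ is larger at the right end than
at the left, whence $\av{\partial_a(ag)}>0$. So $\av g$ decreases strictly
with $r$, while $\av F$ increases. Their ratio is at most $\gamma^2/r^2$,
and it diverges as $r\to0$ because $g$ then behaves as $1/|a|$. The first
equation in (\ref{saddle}) therefore has exactly one root, and it is
positive. This determines $\Sigma$ along both curves of main interest:
$y=0$, which gives the most probable index at fixed energy, and $\beta=0$,
which gives the most probable energy at fixed index.

On the first curve every energy is reached, since $\Phi$ grows as
$\beta^2C/2$. Because $r>0$ we have $0<\vartheta<\pi$, and
Eq.~(\ref{saddle}) gives $\alpha>0$. For any $\sigma>0$ there is thus
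{\em no threshold energy}: saddles of extensive index dominate the mean
count however low the energy.

We next follow the second curve at weak coupling, in units where
$\sigma=1$. Let $z=e^{-\pi y}$. At $r=0$ the function $F$ reduces to
$F_0(a)$, equal to $a$ for $a>0$ and to $z|a|$ for $a<0$. From
$r=\gamma|w|\sin\vartheta$, $|a|\le|w|+r$ and
$\gamma\sin\vartheta\le1+y\vartheta$ we get
$(r+|a|)g\le(3+2y\vartheta)e^{-y\vartheta}\le3$. Integrating
$\partial_rF=rg$ then gives
\begin{equation}
g\le\frac3{r+|a|},\qquad 0\le F-F_0\le\frac{3r^2}{r+|a|} .
\label{bounds}
\end{equation}
In particular $g=F_0/a^2+O(r/a^2)$ for $|a|\ge2r$. These estimates, and
those that follow, are uniform in $y\ge0$. For $\mu=0$ and $r\le1/2$, with
$\Delta=r^2\ln(1/r)$, they imply
\begin{eqnarray}
\av F&=&(1+z)/\sqrt{2\pi}+O(\Delta),\nonumber\\
\av g&=&(1+z)\ln(1/r)/\sqrt{2\pi}+O(1),\nonumber\\
\av{aF}&=&(1-z)/2+O(r^2).
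\end{eqnarray}
For small $J$ the root of Eq.~(\ref{saddle}) is therefore
$r=\exp[-J^{-2}+O(1)]$. The energy is
$\epsilon=-K\partial_\mu\Psi=-K\av{aF}/\av F$. For the index, note that
$\vartheta-\sin\vartheta\cos\vartheta$ differs by $O(\sin^3\vartheta)$
from the function equal to $\pi$ for $\re w<0$ and to zero otherwise.
Since $F\sin^3\vartheta\le(\im w)^3/|w|^2$, whose integral over $a$ is at
most $\pi r^2$, we find $\alpha=z/(1+z)+O(\Delta)$. Eliminating $z$ and
restoring $\sigma$ gives
\begin{equation}
\epsilon(\alpha)=\frac K\sigma\left[\sqrt{\frac\pi2}\,(2\alpha-1)
+O\left(\frac{\sigma^2}{J^2}e^{-2\sigma^2/J^2}\right)\right],
\label{linear}
\end{equation}
uniformly in $0<\alpha<1$. The energy is thus linear in the index {\em to
all orders in the coupling}.

The same bounds extend uniqueness to any strip $|\mu|\le\mu_0$ once $J$ is
small enough, and so fix $\Sigma$ on both sides of the two curves. Indeed
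$\av g\le3/r$ and $\av F$ is bounded below, so every root has $r=O(J^2)$.
By Eq.~(\ref{homog}), $-r\partial_r\av g=\av{(a-\mu)ag}$. As $r\to0$ this
tends uniformly to $(1+z)e^{-\mu^2/2}/\sqrt{2\pi}>0$, so $\av g/\av F$ is
strictly decreasing in the range containing the roots.

The correction in Eq.~(\ref{linear}), although tiny, controls the limit
$\alpha\to0$. To show this we fix any $J>0$, keep $\sigma=1$, and let
$y\to\infty$. Put $b=r\,\re\omega$ and $p=a+b$, so that $w=p+ib/y$ and
$r^2=b^2(1+y^{-2})$. For $b$ in a compact subset of $(0,\infty)$, the
region $p<y^{-1/2}$ contributes $O(e^{-c\sqrt y})$ to $\av F$, with $c>0$.
Elsewhere
\begin{equation}
F=p\,e^{-b/p}\left[1+\frac1{y^2}\left(\frac{b^2}{2p^2}
+\frac{b^3}{3p^3}\right)+\cdots\right].
\label{expand}
\end{equation}
The remainder in the bracket is bounded by $y^{-4}$ times a polynomial in
$1/p$. It is integrable thanks to the factor $e^{-b/p}$, and the same
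holds after differentiation in $b$ or $\mu$.

At $y=\infty$ the weight in $\av{\cdot}_*$ becomes
$p\exp(-b/p+\lambda p-p^2/2)$ on $p>0$, with $\lambda=b+\mu$, and
stationarity requires $\av{p^{-2}}_*=J^{-2}$. The left-hand side diverges
as $b\to0$ and vanishes as $b\to\infty$. Its $\mu$ derivative is
$\Cov(p^{-2},p)<0$, and its $b$ derivative is lower than this by
$\Cov(p^{-2},p^{-1})>0$. There is thus a simple root $b(\mu)$, with
$-1<b'<0$. By the implicit function theorem it continues to large finite
$y$, and at $\mu=0$ it must be the unique root found above. Along this
branch the terms in $b^2/y^2$ cancel by stationarity, leaving
\begin{equation}
\Psi=\Psi_\infty(\mu)+\frac{D(\mu)}{y^2}+O(y^{-4}),\qquad
D=\frac13\av{(b/p)^3}_* .
\end{equation}
This expansion may be differentiated in $\mu$. With
$\epsilon_m=-K\Psi_\infty'(0)$ it gives
$\epsilon-\epsilon_m=-KD'(0)/y^2+O(y^{-4})$. Equation (\ref{saddle}) gives
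$\pi\alpha\simeq\frac23\av{\vartheta^3}_*\simeq2D(0)/y^3$.

It remains to check that $D'<0$. Use $X=b/p$ as the integration variable,
for which the weight is $X^{-3}\exp(-X+\lambda b/X-b^2/2X^2)$. The
derivative of its logarithm along the branch, at fixed $X$, is
\begin{equation}
\ell(p)=(1+b')\,p+\frac{|b'|}b\,(p^2-\lambda p).
\end{equation}
Integration by parts gives $\av{p^2-\lambda p}_*=2+b\av{p^{-1}}_*$, so
$\av\ell_*>0$. Since $\ell$ is convex and $\ell(0)=0$, the difference
$\ell-\av\ell_*$ changes sign exactly once on $p>0$, from negative to
positive. As $X^3$ decreases with $p$, we get $3D'=\Cov(X^3,\ell)<0$.
Consequently, for all $J,\sigma>0$,
\begin{equation}
\alpha\simeq\frac{2D(0)}\pi
\left(\frac{\epsilon-\epsilon_m}{K|D'(0)|}\right)^{3/2},
\qquad\alpha\to0 .
\label{threehalves}
\end{equation}
The exponent of Ref.~\cite{bd} therefore survives on-site disorder of any
strength. For $J\ll\sigma$, however, Eq.~(\ref{linear}) confines it to
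$\alpha\lesssim(\sigma/J)^2e^{-2\sigma^2/J^2}$.

A linear relation has previously been derived by treating a liquid as a
collection of independent subsystems \cite{indep}. Equations
(\ref{linear}) and (\ref{threehalves}) show how far this picture
withstands interactions in a solvable model. We interpret the linear
regime as that of localized instabilities, carried by the sites with
$\re w<0$, and the $3/2$ regime as that of extended modes at the edge of
the spectrum. Both kinds of unstable mode are found in simulations
\cite{cnb}, though we do not claim that Eq.~(\ref{model}) describes a
liquid quantitatively.

Three limitations should be stated. First, as in Ref.~\cite{bd}, we have
computed mean numbers, which in a finite volume can exceed the typical
ones. Second, $\Phi$ determines only the concave envelope of $\Sigma$, so
that where $\Phi$ has a kink Eq.~(\ref{legendre}) is merely an upper
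bound. Third, Eq.~(\ref{threehalves}) takes $n\to\infty$ before
$\alpha\to0$, and the behavior in the opposite order remains open.

To conclude, the generating function of critical points by energy and
index reduces to the one-variable problem (\ref{Phi}) for any on-site
potential and any arrangement of the blocks, with the error bound
(\ref{main}). The $3/2$ law of the isotropic theory and the linear law
reported for glass formers appear as two regimes of this one formula.

\end{document}
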